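\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Bell--Smoktunowicz theorem]{A short proof of the Bell--Smoktunowicz theorem on differential operators on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated domain of Gelfand--Kirillov dimension less than $3$ over an algebraically closed field of characteristic $0$, and suppose that $A$ admits a nonzero locally nilpotent derivation. We give a short proof that $A$ is either commutative or a subalgebra of the ring of differential operators on a smooth affine curve, with the same quotient division ring, and that $A$ has quadratic growth if its dimension is at least $2$. This recovers the theorems of Bell and Smoktunowicz. The proof rests on one dimension count in the kernel of the derivation, together with Tsen's theorem.
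\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field and let $A$ be a $k$-algebra. A \emph{derivation} of $A$ is a $k$-linear map $\delta:A\to A$ with $\delta(ab)=\delta(a)b+a\delta(b)$ for all $a,b\in A$. It is \emph{locally nilpotent} if every element of $A$ is killed by some power of $\delta$.

In affine algebraic geometry these derivations encode actions of the additive group, and their kernels can be used to tell varieties apart; see Freudenburg \cite{Fr}. Bell and Smoktunowicz \cite{BS} showed that the existence of a single such derivation largely determines the structure of a noncommutative domain of slow growth. Related methods were later applied to the noncommutative cancellation problem \cite{BZ,BHHV}.

To measure growth, suppose that $A$ is finitely generated, and call $V\subseteq A$ a \emph{frame} if it is a finite-dimensional subspace that contains $1$ and generates $A$. The \emph{Gelfand--Kirillov dimension}, or GK dimension, of $A$ is
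$${\rm GKdim}(A)=\limsup_{n\to\infty}\frac{\log \dim V^n}{\log n},$$
which does not depend on the frame. The algebra has \emph{quadratic growth} if, for some frame, $\dim V^n/n^2$ stays between two positive constants for $n\ge1$. A domain of finite GK dimension is an Ore domain \cite[Chapter 4]{KL}, so it has a quotient division ring $Q(A)$. Two Ore domains are \emph{birationally isomorphic} if their quotient division rings are isomorphic.

For a smooth irreducible affine curve $X$ in characteristic $0$, the \emph{ring of differential operators} $\mathcal{D}(X)$ is the subalgebra of ${\rm End}_k(k[X])$ generated by the multiplication operators and the derivations of the coordinate ring $k[X]$. The quotient division rings of these algebras form one of the families in Artin's conjectural list of noncommutative surfaces \cite{Ar}. The first theorem says that a locally nilpotent derivation places a noncommutative domain in this family.

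\begin{thm}\label{thm: class}
Let $A$ be a finitely generated domain over an algebraically closed field $k$ of characteristic $0$. Suppose that ${\rm GKdim}(A)<3$ and that $A$ admits a nonzero locally nilpotent derivation. If $A$ is not commutative, then for some smooth irreducible affine curve $X$ over $k$:
\begin{enumerate}
\item $A$ embeds in $\mathcal{D}(X)$ as a $k$-algebra;
\item this embedding induces an isomorphism $Q(A)\cong Q(\mathcal{D}(X))$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{BS}, where the exceptional case is that $A$ satisfies a polynomial identity. Bell and Zhang \cite[Corollary 3.7]{BZ} showed that in GK dimension two the exceptional algebras are commutative; in our argument this needs no extra step. We also obtain the gap theorem \cite[Theorem 1.2]{BS}, in its sharper form.

\begin{thm}\label{thm: growth}
Let $A$ be a finitely generated domain over an algebraically closed field $k$ of characteristic $0$. Suppose that $2\le{\rm GKdim}(A)<3$ and that $A$ admits a nonzero locally nilpotent derivation. Then $A$ has quadratic growth, and so ${\rm GKdim}(A)=2$.
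\end{thm}

In \S2 we compare our argument with earlier ones and state the classical results that it uses. Both theorems are proved in \S3, and \S4 contains two remarks on the proof.

\section{Earlier work and Tsen's theorem}
The main difficulty is to show that the constants of the derivation $\delta$ commute with one another. Bell and Smoktunowicz extend $\delta$ to $Q(A)$ and apply Bell's theorem on division subalgebras of $Q(A)$ \cite[Theorem 1.4]{Be} to its kernel. The proof of that theorem uses two-sided estimates to control denominators, a lemma of Smoktunowicz, the Small--Warfield theorem \cite{SW} and Tsen's theorem. A further growth argument is used in \cite{BS} to find a finitely generated ring of coefficients, and quadratic growth is deduced by inspecting a proof of Zhang. Bell and Zhang also rely on \cite{Be}.

A shorter route to commutativity can be assembled from the literature. The kernel of $\delta$ in $A$ has GK dimension at most ${\rm GKdim}(A)-1$ by \cite[\S3]{BHHV}, and hence at most $1$ by Bergman's gap theorem \cite[Theorem 2.5]{KL}. One can then apply the Small--Warfield theorem, or Lenagan's version of it for domains \cite{Le}, followed by Tsen's theorem.

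Our proof uses neither Bell's theorem, nor the gap theorem, nor the Small--Warfield theorem. We count dimensions once, at the outset, in the kernel of $\delta$ in $A$, where there are no denominators to control. The count shows both that the kernel is commutative and that it has transcendence degree at most one. Separability then gives the curve, with no second count.

The ingredients have precedents. The count in Lemma \ref{lem: kernel} combines the ascending chain argument of Borho and Kraft \cite{BK} (see \cite[Theorem 4.12]{KL}) with triple products like those in \cite[Lemma 3.3]{BS}. Passing from finite dimension over $k(x)$ to commutativity by Tsen's theorem is the last step in the proof of \cite[Theorem 1.4]{Be}, and Lemma \ref{lem: division} is a textbook argument for that step (cf.\ \cite[\S15]{Lam}). Lemma \ref{lem: slice} is the usual local slice construction \cite{Fr}, whose noncommutative forms appear in \cite[\S2]{Ba}, \cite[Lemma 3.2]{BS} and \cite[Lemma 3.4]{BZ}. The upper bound on growth is the standard estimate for a differential polynomial ring (cf.\ \cite[Proposition 3.5]{KL}). All of these steps are proved in full below.

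Besides the Ore property and basic facts about commutative curves, we quote only two results. In both, $E$ is a division $k$-algebra with centre $Z$.
\begin{enumerate}
\item[(A)] For every field extension $L$ of $Z$, the ring $E\otimes_Z L$ is simple \cite[\S15]{Lam}.
\item[(B)] (Tsen's theorem \cite[\S6.2]{GS}.) If $k$ is algebraically closed, $Z$ has transcendence degree one over $k$, and $\dim_Z E<\infty$, then $E=Z$.
\end{enumerate}

\section{Proof of the classification}
Throughout this section $k$ is algebraically closed of characteristic $0$. In a domain over $k$, every element $x\notin k$ is therefore transcendental over $k$. We start with a consequence of (A) and (B).

\begin{lem}\label{lem: division}
Let $E$ be a division $k$-algebra and let $x\in E\setminus k$. If $E$ is finite-dimensional as a right $k(x)$-vector space, then $E$ is commutative.
\end{lem}
\begin{proof}
Let $Z$ be the centre of $E$ and let $L=Z(x)$, a field containing $k(x)$. Then $L$ is finite over $k(x)$, and $E$ has finite dimension $d$ as a right $L$-vector space. Letting $a\otimes\ell$ act on $E$ by $v\mapsto av\ell$ gives an $L$-algebra homomorphism $E\otimes_ZL\to{\rm End}_L(E)$, which is injective by (A). Hence
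$$\dim_ZE=\dim_L(E\otimes_ZL)\le d^2.$$
Thus $L$ is finite over both $Z$ and $k(x)$, so $Z$ has transcendence degree one over $k$. By (B), $E=Z$.
\end{proof}

Now fix a finitely generated domain $A$ with ${\rm GKdim}(A)<3$ and a nonzero locally nilpotent derivation $\delta$ of $A$. Put $Q=Q(A)$, and let $R=\ker\delta$, a subalgebra of $A$. By applying a suitable power of $\delta$ to an element outside $R$, we find $y\in A$ such that $c=\delta(y)$ is a nonzero element of $R$. The Leibniz rule gives
\begin{equation}\label{eq: top}
\delta^n(ry^n)=n!\,rc^n\qquad\text{and}\qquad\delta^{n+1}(ry^n)=0\qquad(r\in R,\ n\ge0).
\end{equation}
If $r_0+r_1y+\dots+r_ny^n=0$ with all $r_i\in R$, then applying $\delta^n$ shows that $r_n=0$. Therefore
\begin{equation}\label{eq: indep}
1,y,y^2,\dots\ \text{ are left linearly independent over }R.
\end{equation}

The next lemma is the main step.

\begin{lem}\label{lem: kernel}
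The algebra $R$ is commutative. If $x\in R\setminus k$, then every element of $R$ is algebraic over $k(x)$.
\end{lem}
\begin{proof}
We may assume that $R\ne k$. Take $x\in R\setminus k$ and $r,s\in R$, and let $W$ be the $k$-span of $1,x,r,s$. Let $M_n$ be the right $k(x)$-span of $W^n$ in $Q$, so that $k(x)=M_0\subseteq M_1\subseteq\cdots$.

Suppose that all these inclusions are strict. Put $w_0=1$ and choose $w_i\in W^i\setminus M_{i-1}$ for $i\ge1$. The $w_i$ are right linearly independent over $k(x)$, so the elements $w_ix^j$ of $R$ are linearly independent over $k$. By \eqref{eq: indep}, so are the elements
$$w_ix^jy^\ell\qquad(0\le i,j,\ell\le n).$$
If $V$ is a frame of $A$ containing $W$ and $y$, it follows that $\dim V^{3n}\ge(n+1)^3$ for all $n$. This contradicts ${\rm GKdim}(A)<3$.

Hence $M_n=M_{n+1}$ for some $n$. The space $M=M_n$ is finite-dimensional over $k(x)$ and satisfies $WM\subseteq M$. Consider the subalgebra
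$$E=\{q\in Q: qM\subseteq M\},$$
which contains $W$. Left multiplication by a nonzero $q\in E$ is an injective endomorphism of the right $k(x)$-vector space $M$, so $qM=M$ and $q^{-1}\in E$. Thus $E$ is a division algebra containing $k(x)$. Since $1\in M$ we have $E\subseteq M$, so Lemma \ref{lem: division} shows that $E$ is a finite field extension of $k(x)$. As $r,s\in E$, both assertions follow.
\end{proof}

Let $K\subseteq Q$ be the field of fractions of $R$, and let $\mu$ be the derivation $q\mapsto yq-qy$ of $Q$. For a subalgebra $C\subseteq K$ with $\mu(C)\subseteq C$, we write $C[y;\mu]$ for the differential polynomial ring $\bigoplus_{i\ge0}Cy^i$, in which $yg=gy+\mu(g)$ for $g\in C$.

\begin{lem}\label{lem: slice}
We have $\mu(K)\subseteq K$ and $A\subseteq K[y;\mu]\subseteq Q$.
\end{lem}
\begin{proof}
For $r\in R$ we have $\delta(yr-ry)=cr-rc=0$ by Lemma \ref{lem: kernel}. So $\mu$ preserves $R$, and by the quotient rule it preserves $K$. Clearing denominators on the left, we see from \eqref{eq: indep} that the powers of $y$ are left linearly independent over $K$. Thus $K$ and $y$ generate the subring $K[y;\mu]$ of $Q$.

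Let $a\in A$ satisfy $\delta^{n+1}(a)=0$. We show that $a\in K[y;\mu]$ by induction on $n$, the case $n=0$ being clear. The element $r=\delta^n(a)$ lies in $R$, and \eqref{eq: top} gives
$$\delta^n\big(n!\,c^na-ry^n\big)=n!\,(c^nr-rc^n)=0.$$
By induction $n!\,c^na-ry^n\in K[y;\mu]$. Since $n!\,c^n$ is invertible in $K$, we get $a\in K[y;\mu]$.
\end{proof}

If $R=k$, this lemma says that $A=k[y]$. In every other case we can replace $K$ by the coordinate ring of a curve.

\begin{prop}\label{prop: curve}
Suppose that $R\neq k$. There is a smooth irreducible affine curve $X$ with coordinate ring $C\subseteq K$ such that $\mu(C)\subseteq C$ and
$$A\subseteq C[y;\mu]\subseteq Q.$$
Moreover, $\mu|_C$ is either zero or a generator of the $C$-module ${\rm Der}_k(C)$.
\end{prop}
\begin{proof}
Write finitely many generators of $A$ as polynomials in $K[y;\mu]$, and let $S\subseteq K$ be the finite set of their coefficients. Choose $x\in R\setminus k$ and put $F=k(x,\mu(x),S)$. By Lemma \ref{lem: kernel}, $F$ is finite over $k(x)$.

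Since $\mu(x)\in F$, the derivation $\mu$ maps $k(x)$ into $F$. If $g\in F$ has minimal polynomial $p(t)=\sum p_it^i$ over $k(x)$, then applying $\mu$ to $p(g)=0$ gives
$$p'(g)\mu(g)=-\sum\mu(p_i)g^i\in F.$$
In characteristic $0$ we have $p'(g)\ne0$, and so $\mu(F)\subseteq F$.

Take a smooth irreducible affine curve with function field $F$. Then $\mu|_F$ is a rational vector field on this curve. Remove the poles of the elements of $S$, the poles of $\mu|_F$ and, if $\mu|_F\neq0$, the zeros of $\mu|_F$. Only finitely many points are removed, so what remains is a smooth irreducible affine curve $X$. Its coordinate ring $C$ contains $S$ and is preserved by $\mu$, whence $A\subseteq C[y;\mu]$. If $\mu|_C\ne0$, then it is a nowhere vanishing section of the tangent line bundle of $X$, so it generates ${\rm Der}_k(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: class}]
As $A$ is not commutative, $R\ne k$. Take $X$ and $C$ as in Proposition \ref{prop: curve}. For the same reason $\mu|_C\ne0$, so $C$ and $\mu|_C$ generate $\mathcal{D}(X)$. Sending $y$ to $\mu|_C$ therefore defines a surjection $C[y;\mu]\to\mathcal{D}(X)$ that is injective on $C$.

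Choose $g\in C$ with $\mu(g)\ne0$. If a nonzero element of the kernel had leading term $fy^n$, then taking its commutator with $g$ a total of $n$ times would put the nonzero element $n!\,f\mu(g)^n$ of $C$ in the kernel. Hence $C[y;\mu]\cong\mathcal{D}(X)$. The inclusions $A\subseteq C[y;\mu]\subseteq Q(A)$ now give both (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: growth}]
Since $k[y]$ has GK dimension $1$, there is some $x\in R\setminus k$. Let $V$ be a frame of $A$ containing $x$ and $y$. By \eqref{eq: indep}, the elements $x^iy^j$ with $i+j\le n$ are linearly independent, so $\dim V^n>n^2/2$.

For the upper bound, take $C$ as in Proposition \ref{prop: curve} and let $U$ be a frame of $C$. Choose $N\ge1$ with $\mu(U)\subseteq U^N$ and $V\subseteq(U+ky)^N$. The Leibniz rule gives $\mu(U^m)\subseteq U^{m+N}$. Together with $yg=gy+\mu(g)$, this shows by induction on $n$ that
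$$(U+ky)^n\subseteq\sum_{j=0}^nU^{Nn}y^j.$$
As $C$ is commutative of Krull dimension one, its Hilbert function satisfies $\dim U^m=O(m)$. Thus $\dim V^n\le(Nn+1)\dim U^{N^2n}=O(n^2)$.
\end{proof}

\section{Concluding remarks}
The hypothesis ${\rm GKdim}(A)<3$ was used twice: for the Ore property, and to contradict the bound $\dim V^{3n}\ge(n+1)^3$ in Lemma \ref{lem: kernel}. A domain that is not Ore contains a free algebra on two generators \cite[Chapter 4]{KL}, and so grows exponentially. Both uses therefore need only the weaker hypothesis
$$\liminf_{n\to\infty}\frac{\dim V^n}{n^3}=0,$$
which is independent of the frame, and both theorems hold with this in place of ${\rm GKdim}(A)<3$. For instance, no finitely generated domain over an algebraically closed field of characteristic $0$ with a nonzero locally nilpotent derivation can grow like $n^3/\log n$.

Some form of Tsen's theorem is unavoidable, because Theorem \ref{thm: class} implies it in characteristic $0$. Let $E$ be a finite-dimensional central division algebra over the function field $F$ of a curve, with a basis $e_1=1,e_2,\dots,e_m$. Choose a finitely generated subalgebra $C\subseteq F$ that has field of fractions $F$ and contains the structure constants of this basis, and put $\Lambda=\bigoplus Ce_i$. The domain $\Lambda[t]$ has GK dimension $2$ and the locally nilpotent derivation $d/dt$. Its quotient division ring is finite-dimensional over its centre, which is not true of any $Q(\mathcal{D}(X))$, since the latter contains the Weyl algebra. Theorem \ref{thm: class} then forces $\Lambda$, and hence $E$, to be commutative.

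\end{document}
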